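\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Hook formula via deletion of letters]{Hook formula for Coxeter groups via deletion of letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the hook formula of Mihalcea, Naruse and Su, which extends Nakada's colored hook formula to all Coxeter groups. We replace the edges of the Bruhat graph by deletions of letters from a word, and the formula then follows from one telescoping sum.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct proof of the hook formula for Coxeter groups (Theorem \ref{thm:hook}), due to Mihalcea, Naruse and Su \cite[Theorem 5.1]{MNS24}. The formula equates a weighted sum over the Bruhat paths ending at $w$ with the product of $1+1/\beta$ over the inversions $\beta$ of $w$. Its minuscule case is Nakada's colored hook formula \cite{Nak} (Corollary \ref{cor:Nak}), and for finite Weyl groups it was proved geometrically in \cite{MNS25}. The only earlier proof of the general case that we know is the one in \cite{MNS24}. It uses a Demazure--Lusztig basis of the twisted group ring, the dual basis and its parabolic version, a Molev--Sagan recursion for the structure constants, and Yang--Baxter elements.

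We need none of these constructions. Fix a reduced expression of $w$. Each edge of a path deletes one letter, and the deletions which do not come from edges contribute zero in total (Lemma \ref{lem:delete}). Putting the deleted letters back, from left to right, writes each denominator of the formula as a linear combination of inversions of $w$, whose coefficients are exactly the weights of the deletions (Lemma \ref{lem:telescope}). So the denominators cancel one at a time, and the paths of length $k$ add up to the $k$-th elementary symmetric function of the $1/\beta$.

Beyond the basic setup of root systems, the proof quotes only the standard properties of minimal coset representatives. In Appendix \ref{sec:app} we relate the argument to earlier work on chains and subwords in Schubert calculus, of which \cite{Zar} and \cite{Su21} are the closest.

\section{Coxeter group and Bruhat graph}\label{sec:Cox}

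This section fixes the notation. Its two lemmas are standard (cf. \cite[Ch.~5]{Hum}, \cite[Ch.~1, 2, 4]{BB}), and we include their short proofs.

\subsection{Roots and coset representatives}

Let $(W,S)$ be a Coxeter system, $S=\{s_i\}_{i\in I}$, with length function $\ell$ and Bruhat order $<$. Fix a root datum as in \cite[\S 2.1]{MNS24}. Thus $V$ is a real representation of $W$, with linearly independent simple roots $\alpha_i\in V$ and simple coroots $\alpha_i^\vee\in V^*$ such that
\[
(\alpha_i,\alpha_i^\vee)=2,\qquad s_i\lambda=\lambda-(\lambda,\alpha_i^\vee)\alpha_i\quad(\lambda\in V).
\]
The root system is $R=\{u\alpha_i\mid u\in W,\ i\in I\}=R^+\sqcup R^-$. A root $\beta=u\alpha_i$ has coroot $\beta^\vee=u\alpha_i^\vee$ and reflection $s_\beta=us_iu^{-1}$. As usual, the only roots proportional to $\beta$ are $\pm\beta$. (In \cite{MNS24} this convention is implicit in Lemma 2.1 and in the statement of the hook formula.) Since $s_i$ changes only the coefficient of $\alpha_i$ in a root, it permutes $R^+\setminus\{\alpha_i\}$. The inversion set of $u\in W$ is $S(u):=R^+\cap uR^-$. Our identities take place in the fraction field $Q(V)$ of the symmetric algebra of $V$.

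For $J\subset S$, let $W_J$ be the subgroup generated by $J$, let $\overline u$ be the shortest element of $uW_J$, and let $W^J:=\{\overline u\mid u\in W\}$. By \cite[Propositions 2.4.4 and 2.5.1]{BB},
\begin{equation}\label{eq:proj}
\overline u\le u,\qquad\text{and}\qquad u\le v\ \Longrightarrow\ \overline u\le\overline v .
\end{equation}
Throughout, $\chi\in V$ is a vector whose stabilizer in $W$ is $W_J$.

\begin{Dfn}
For $x,y\in W^J$ and $\beta\in R^+$, there is an edge $x\overset{\beta}{\to}y$ if $x<y$ and $yW_J=s_\beta xW_J$. Its multiplicity is
\[
m(x,y):=(x\chi,\beta^\vee)=-(y\chi,\beta^\vee).
\]
\end{Dfn}

For such an edge $y\chi=s_\beta x\chi$, so
\begin{equation}\label{eq:edge}
x\chi-y\chi=m(x,y)\,\beta .
\end{equation}
The left side is nonzero, hence $x$ and $y$ determine $\beta$.

\subsection{Two standard lemmas}

Given an expression $u=s_{i_1}\cdots s_{i_n}$, reduced or not, put
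\begin{equation}\label{eq:rho}
\rho_j:=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j},\qquad\text{so that}\qquad
s_{\rho_j}u=s_{i_1}\cdots\widehat{s_{i_j}}\cdots s_{i_n}.
\end{equation}

\begin{Lem}\label{lem:walls}
The list $\rho_1,\dots,\rho_n$ consists of the elements of $S(u)$, taken once each, together with some pairs of opposite roots. If the expression is reduced, there are no such pairs.
\end{Lem}

\begin{proof}
Put $u_j=s_{i_1}\cdots s_{i_j}$. The set $u_jR^+$ arises from $u_{j-1}R^+$ by replacing $\rho_j$ with $-\rho_j$. Hence, for $\beta\in R^+$, the entries $\pm\beta$ of the list read $\beta,-\beta,\beta,\dots$, and their number is odd exactly when $-\beta\in uR^+$, that is, when $\beta\in S(u)$. If $\rho_a=-\rho_b$ with $a<b$, then $u=s_{\rho_a}s_{\rho_b}u$ is the product with two letters omitted, so the expression is not reduced.
\end{proof}

In particular, $s_\beta u<u$ for $\beta\in S(u)$. Any other $\beta\in R^+$ lies in $S(s_\beta u)$, and so has $s_\beta u>u$.

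\begin{Lem}\label{lem:edges}
Let $y\in W^J$.
\begin{itemize}
\item[(a)] The edges ending at $y$ are $\overline{s_\beta y}\overset{\beta}{\to}y$ for $\beta\in S(y)$.
\item[(b)] For an edge $x\overset{\beta}{\to}y$, there is a unique $\gamma\in R^+$ with $yW_J=xs_\gamma W_J$, and $m(x,y)=(\chi,\gamma^\vee)$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) By \eqref{eq:proj}, we have $\overline{s_\beta y}\le s_\beta y<y$ if $\beta\in S(y)$, and $\overline{s_\beta y}\ge y$ for all other $\beta\in R^+$.

(b) Take $\gamma=x^{-1}\beta$, which is positive because $s_\beta x\ge y>x$. It is unique because $x\gamma$ must be proportional to $x\chi-y\chi\neq0$.
\end{proof}

\section{Deleting and restoring letters}\label{sec:letters}

\subsection{Deleting a letter}

We regard every function $g:W^J\to Q(V)$ as a function on $W$, by $g(u):=g(\overline u)$. Define another such function $Dg$ by
\[
(Dg)(y):=\sum_{x\to y}m(x,y)\,g(x)\qquad(y\in W^J).
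\]

\begin{Lem}\label{lem:delete}
For every expression $u=s_{i_1}\cdots s_{i_n}$, reduced or not,
\[
(Dg)(u)=\sum_{j=1}^n\,(s_{i_{j+1}}\cdots s_{i_n}\chi,\alpha_{i_j}^\vee)\;
g(s_{i_1}\cdots\widehat{s_{i_j}}\cdots s_{i_n}).
\]
\end{Lem}

\begin{proof}
Appending a letter $s_i\in J$ to the expression changes neither side: the old terms stay the same, and the new term has coefficient $(\chi,\alpha_i^\vee)=0$. So we may assume $u\in W^J$. By \eqref{eq:rho}, the $j$-th term is $\varphi(\rho_j)$, where
\[
\varphi(\rho):=-(u\chi,\rho^\vee)\,g(s_\rho u).
\]
As $\varphi(-\rho)=-\varphi(\rho)$, Lemma \ref{lem:walls} reduces the sum to $\sum_{\beta\in S(u)}\varphi(\beta)$. This is $(Dg)(u)$ by Lemma \ref{lem:edges}(a).
\end{proof}

\subsection{Restoring the deleted letters}\label{sec:restore}

Fix $w\in W^J$ and a reduced expression $w=s_{i_1}\cdots s_{i_\ell}$. By Lemma \ref{lem:walls}, the roots
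\[
\theta_j:=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}\qquad(1\le j\le\ell)
\]
list $S(w)$ without repetition.

\begin{Dfn}
For $A\subset\{1,\dots,\ell\}$, delete the letters of $s_{i_1}\cdots s_{i_\ell}$ whose positions lie in $A$. Let $w_A$ be the product of the remaining letters, and $w_A^{>j}$ the product of the remaining letters in positions greater than $j$. Put
\[
c_j(A):=(w_A^{>j}\chi,\alpha_{i_j}^\vee),\qquad \theta_A:=\prod_{j\in A}\theta_j .
\]
\end{Dfn}

The number $c_j(A)$ does not depend on whether $j\in A$. So Lemma \ref{lem:delete}, applied to the word defining $w_B$, reads
\begin{equation}\label{eq:delete}
(Dg)(w_B)=\sum_{j\notin B}c_j(B\cup\{j\})\;g(w_{B\cup\{j\}}).
\end{equation}
The point of the proof is that the same numbers occur in the next identity.

\begin{Lem}\label{lem:telescope}
For every $A\subset\{1,\dots,\ell\}$,
\[
w_A\chi-w\chi=\sum_{j\in A}c_j(A)\,\theta_j .
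\]
\end{Lem}

\begin{proof}
Put $\mu_j=s_{i_1}\cdots s_{i_j}w_A^{>j}\chi$, so that $\mu_0=w_A\chi$ and $\mu_\ell=w\chi$. If $j\notin A$, then $\mu_{j-1}=\mu_j$. If $j\in A$, then
\[
\mu_{j-1}-\mu_j=s_{i_1}\cdots s_{i_{j-1}}(1-s_{i_j})\,w_A^{>j}\chi=c_j(A)\,\theta_j .
\]
Now sum over $j$.
\end{proof}

\section{Main Theorem}

The following is \cite[Theorem 5.1]{MNS24}. There $\chi$ is also assumed to be dominant, which our proof does not require.

\begin{Thm}[Hook formula for Coxeter groups]\label{thm:hook}
Let $\chi\in V$ have stabilizer $W_J$, and let $w\in W^J$. Then
\begin{equation}\label{eq:hook}
\sum\ \prod_{i=1}^k\frac{m_i}{m_1\beta_1+\cdots+m_i\beta_i}
=\prod_{\beta\in S(w)}\left(1+\frac1\beta\right).
\end{equation}
Here the sum runs over all $k\ge0$ and all paths
\begin{equation}\label{eq:path}
x_k\overset{\beta_k}{\to}x_{k-1}\overset{\beta_{k-1}}{\to}\cdots\overset{\beta_1}{\to}x_0=w
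\quad\text{in }W^J,
\end{equation}
and $m_i=(\chi,\gamma_i^\vee)$, where $\gamma_i$ is the positive root with $x_{i-1}W_J=x_is_{\gamma_i}W_J$. The paths of length $k=\ell(w)$ alone contribute $\prod_{\beta\in S(w)}1/\beta$.
\end{Thm}

\begin{proof}
By Lemma \ref{lem:edges}(b) and \eqref{eq:edge}, we have $m_i=m(x_i,x_{i-1})$ and
\[
m_1\beta_1+\cdots+m_i\beta_i=x_i\chi-w\chi\ne0 .
\]
For $k\ge 0$ and $f:W^J\to Q(V)$, put
\[
P_k(f):=\sum_{x_k\to\cdots\to x_0=w}f(x_k)\prod_{i=1}^k\frac{m(x_i,x_{i-1})}{x_i\chi-w\chi}.
\]
We show by induction on $k$ that, for every $f$,
\begin{equation}\label{eq:claim}
P_k(f)=\sum_{|A|=k}\frac{f(w_A)}{\theta_A}.
\end{equation}
For $k=0$ both sides are $f(w)$. Let $k\ge1$. Put $g(x)=f(x)/(x\chi-w\chi)$ for $x\in W^J\setminus\{w\}$, and $g(w)=0$. Summing first over the edge $x_k\to x_{k-1}$ gives $P_k(f)=P_{k-1}(Dg)$. The induction hypothesis, \eqref{eq:delete} and Lemma \ref{lem:telescope} now give, in turn,
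\begin{align*}
P_k(f)=\sum_{|B|=k-1}\frac{(Dg)(w_B)}{\theta_B}
&=\sum_{|A|=k}\frac{g(w_A)}{\theta_A}\sum_{j\in A}c_j(A)\,\theta_j\\
&=\sum_{|A|=k}\frac{g(w_A)\,(w_A\chi-w\chi)}{\theta_A}.
\end{align*}
Each $w_A$ here is shorter than $w$, so it does not lie in $wW_J$, and the last numerator is $f(w_A)$. This proves \eqref{eq:claim}.

For $f=1$, \eqref{eq:claim} says that the paths of length $k$ contribute $\sum_{|A|=k}1/\theta_A$. The case $k=\ell(w)$ is the last assertion, and the sum over all $k$ is \eqref{eq:hook}.
\end{proof}

For completeness we deduce Nakada's formula. Let $W$ be the Weyl group of a Kac--Moody algebra, and let $\chi$ be a dominant integral weight with stabilizer $W_J$. An element $w\in W$ is \emph{$\chi$-minuscule} if some reduced expression $w=s_{i_1}\cdots s_{i_\ell}$ has $(s_{i_{j+1}}\cdots s_{i_\ell}\chi,\alpha_{i_j}^\vee)=1$ for all $j$. By Lemma \ref{lem:walls}, this means that $(w\chi,\beta^\vee)=-1$ for all $\beta\in S(w)$.

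\begin{Cor}[{Nakada's colored hook formula \cite[Theorem 7.1]{Nak}}]\label{cor:Nak}
If $w$ is $\chi$-minuscule, then $w\in W^J$ and
\[
\sum\frac1{\beta_1}\cdot\frac1{\beta_1+\beta_2}\cdots\frac1{\beta_1+\cdots+\beta_k}
=\prod_{\beta\in S(w)}\left(1+\frac1\beta\right),
\]
the sum running over all $k\ge0$ and all paths \eqref{eq:path}.
\end{Cor}

\begin{proof}
If $ws_i<w$ for some $s_i\in J$, then $\beta=-w\alpha_i\in S(w)$ has $(w\chi,\beta^\vee)=0$, which is excluded. So $w\in W^J$, and it remains to see that all $m_i=1$. Following \cite[Lemma 4.1]{Nak}, call an integral weight $\mu$ pre-dominant if $(\mu,\delta^\vee)\ge-1$ for all $\delta\in R^+$. The weight $w\chi$ is pre-dominant, since $\chi$ is dominant and $w$ is $\chi$-minuscule.

Let $x\overset{\beta}{\to}y$ with $y\chi$ pre-dominant. By Lemma \ref{lem:edges}(b) and \eqref{eq:edge}, $m(x,y)=-(y\chi,\beta^\vee)$ is a positive integer. So it equals $1$, and $x\chi=s_\beta y\chi=y\chi+\beta$. Let $\delta\in R^+$. If $(\beta,\delta^\vee)\ge0$, then $(x\chi,\delta^\vee)\ge(y\chi,\delta^\vee)\ge-1$. Otherwise $s_\beta\delta^\vee=\delta^\vee-(\beta,\delta^\vee)\beta^\vee$ is a positive coroot, and $(x\chi,\delta^\vee)=(y\chi,s_\beta\delta^\vee)\ge-1$. Thus $x\chi$ is pre-dominant too, and we conclude by induction along the path.
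\end{proof}

\begin{Rem}
We illustrate the proof of Theorem \ref{thm:hook} in type $A_2$. Take $J=\emptyset$, $w=s_1s_2s_1$, $a=(\chi,\alpha_1^\vee)$ and $b=(\chi,\alpha_2^\vee)$. Then $(\theta_1,\theta_2,\theta_3)=(\alpha_1,\alpha_1+\alpha_2,\alpha_2)$.

(i) Deleting the middle letter leaves the word $s_1s_1$. Its two deletions have weights $-a$ and $a$ and cancel, in agreement with the fact that no edge ends at the identity.

(ii) Put $d=s_1\chi-w\chi=b\alpha_1+(a+b)\alpha_2$. There are two paths from $s_1$ to $w$, through $s_1s_2$ and through $s_2s_1$. We have $w_A=s_1$ for $A=\{1,2\}$ and $A=\{2,3\}$. For $k=2$ and $f$ the indicator function of $s_1$, \eqref{eq:claim} reads
\[
\frac{b}{d\,\alpha_2}+\frac{a+b}{d\,\alpha_1}
=\frac1{\alpha_1(\alpha_1+\alpha_2)}+\frac1{(\alpha_1+\alpha_2)\alpha_2},
\]
and both sides equal $1/(\alpha_1\alpha_2)$.
\end{Rem}

\section{Appendix: Geometric background}\label{sec:app}

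We indicate where the ingredients above have appeared before. Nothing in this appendix is used in the proofs.

Let $f$ be the indicator function of $v\in W^J$, and sum \eqref{eq:claim} over $k$. For a finite Weyl group, both sides are then known expressions for the ratio $s_M(Y(v)^\circ)|_w/s_M(Y(w)^\circ)|_w$ of localized Segre--MacPherson classes of opposite Schubert cells. The sum over paths is the one studied in \cite{MNS25}. The sum over subwords comes from the restriction formula of \cite{Su17,AMSS}; see also \cite[\S 2.3]{Su21}. For a general Coxeter group, the equality of the two sums can be extracted from Section 4 and the proof of Theorem 5.1 in \cite{MNS24}. So our contribution is the direct proof of \eqref{eq:claim}, and not the identity itself.

For a finite Weyl group, $J=\emptyset$ and $k=\ell(w)-\ell(v)$, the two sides of \eqref{eq:claim} are, up to the factor $\prod_{\beta\in S(w)}\beta$, two formulas for the localization of a Schubert class. They are the chain formula of Goldin and Tolman \cite{GT} and the subword formula of Andersen--Jantzen--Soergel and Billey \cite{AJS,Bil}. Zara \cite{Zar} mapped chains to subwords by successive deletion of letters. In type $A$, after degenerating $\chi$ and choosing a particular reduced word, he matched the two formulas term by term.

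The subsets $A$ index the torus fixed points of the Bott--Samelson variety of the chosen word. Computing on that variety and then passing to the flag variety is a method used, among others, by Willems \cite{Wil} and Su \cite{Su21}, and Section \ref{sec:letters} may be viewed as an elementary counterpart of it. Lemma \ref{lem:delete} is a combinatorial form of the rule for commuting a weight past a group element in the graded Hecke algebra \cite{Lus}, cf. \cite[Proposition 3.1(b)]{MNS24}. For $A=\{1,\dots,\ell\}$, Lemma \ref{lem:telescope} is the familiar expansion of $\chi-w\chi$ in the inversions of $w$.

\end{document}
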